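\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Outer billiards and Fuchsian groups]{Periodicity of outer billiards associated to Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study outer billiards about a convex polygon in the hyperbolic plane. Tabachnikov conjectured that there is always a periodic orbit, possibly at infinity, and asked for which polygons all orbits are periodic. We answer both questions for the hyperbolic counterparts of lattice polygons, those whose vertex half-turns generate a discrete group. Either there is a periodic orbit at infinity and some orbits are unbounded, or \emph{every} orbit in the plane is periodic. The proof rests on a theorem of Lagrange type: a circle homeomorphism that lies piecewise in a Fuchsian group has a rational or quadratic irrational rotation number, and irrational values occur exactly for cocompact groups. We also prove the conjecture for all triangles and quadrilaterals. For general polygons it remains open.
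\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a compact convex polygon in the Poincar\'e disk $\D$, with vertices $v_1,\dots,v_n$ in counterclockwise order, and let $\Sb=\partial\D$. Denote by $r_a$ the half-turn about $a\in\D$, and put $r_i=r_{v_i}$, with indices modulo $n$. Let $L_i$ be the oriented geodesic that extends the side $v_iv_{i+1}$. It runs from a point $b_i\in\Sb$ to a point $e_i\in\Sb$ and has $P$ on its left. The \emph{outer billiard map} is defined by
\[
T(z)=r_i(z)\quad\text{if } z\in W_i,
\]
where $W_i$ is the open wedge to the right of $L_{i-1}$ and to the left of $L_i$. In other words, one takes the support line from $z$ that has $P$ on its left and reflects $z$ in the vertex of contact. The map $T$ is injective. By an \emph{orbit} of $T$ we mean the orbit of a point all of whose forward and backward iterates are defined.

The same rule defines a homeomorphism of the circle at infinity,
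\begin{equation}\label{eq:f}
f:\Sb\to\Sb,\qquad f(\xi)=r_i(\xi)\quad\text{if }\xi\in[b_{i-1},b_i].
\end{equation}
We denote its rotation number by $\rho$.

In the Euclidean plane, every polygon has a periodic outer billiard orbit by Culter's theorem \cite{T1}, and all orbits about a lattice polygon are periodic \cite{VS,Ko,GuS}. The corresponding hyperbolic questions were posed by Tabachnikov \cite{T2}, see also \cite[\S1.1]{IC}.

\subsection*{Periodic orbit problems in the hyperbolic plane}
\begin{enumerate}
\item (Conjecture) For every $P$, either $T$ or $f$ has a periodic orbit.
\item Describe the polygons for which all orbits of $T$ are periodic.
\end{enumerate}

The system was introduced by Dogru and Tabachnikov \cite{DT}. They found a class of ``large'' polygons whose orbits all escape to infinity. They also proved that for the right-angled regular $n$-gon, $n\ge5$, all orbits are periodic and
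\begin{equation}\label{eq:DT}
\rho=\frac{n-\sqrt{n(n-4)}}{2n}.
\end{equation}
Dogru, Fischer and Munteanu \cite{DFM} obtained similar results for the tiles of the checkerboard tilings by regular $M$-gons and $N$-gons. Both papers use the fact that $T$ preserves the combinatorial distance from a tile to the table.

We call $P$ a \emph{Fuchsian polygon} if the group $\G_P=\langle r_1,\dots,r_n\rangle$ is discrete. In the Euclidean plane this condition singles out the lattice polygons. For example, any convex polygon whose vertices are midpoints of edges of a regular tiling is Fuchsian. Its images under $\G_P$ may overlap, and $T$ need not preserve a combinatorial distance. We solve both problems for this class.

\begin{thm}[Main Result]\label{main}
For every Fuchsian polygon $P$, exactly one of the following holds.
\begin{enumerate}
\item $\rho$ is rational, $f$ has a periodic orbit, and $T$ has unbounded orbits.
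\item $\rho$ is a quadratic irrational, $\G_P$ is cocompact, and every orbit of $T$ is periodic.
\end{enumerate}
\end{thm}

The main ingredient concerns a wider class of circle maps. Let $\G$ be a Fuchsian group. A homeomorphism $f$ of $\Sb$ is \emph{piecewise $\G$} if $\Sb$ is a finite union of arcs on each of which $f$ agrees with an element of $\G$. These elements are the \emph{branches} of $f$, and a \emph{break} is a point where the branch changes. We write $f_J$ for the first return map to an arc $J$. Equalities between return maps are understood outside a finite set.

\begin{thm}[Self-similarity]\label{self}
Let $\G$ be a Fuchsian group, and let $f$ be a piecewise $\G$ homeomorphism with irrational rotation number $\rho$. Then
\begin{enumerate}
\item $\G$ is cocompact;
\item there are a break $x$, a closed arc $J$ with $x\in\Int J$, and a hyperbolic $\g\in\G$ with attracting fixed point $x$, such that $\g J\subset J$ and
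\[
\g^kf_J\,\g^{-k}=f_{\g^kJ}\quad\text{for all }k\ge0;
\]
\item $\rho$ is a quadratic irrational.
\end{enumerate}
Conversely, every cocompact $\G$ admits a piecewise $\G$ homeomorphism with irrational rotation number.
\end{thm}

\begin{rem}
In particular, all rotation numbers in Monod's group \cite{Mo} of piecewise $PSL(2,\Z)$ homeomorphisms are rational. For the subgroup with rational breaks, which is Thompson's circle group, this is a theorem of Ghys and Sergiescu \cite{GS}, see also \cite{Ca}.

To prove periodicity we show that only finitely many induced maps occur. This is the scheme of Lagrange's theorem and of its extension to interval exchanges by Boshernitzan and Carroll \cite{BC}. The distortion bounds we need are standard in the renormalization of circle maps with breaks \cite{KK}. A piecewise linear self-similar homeomorphism was found in \cite{BHM}, and a related dichotomy for surfaces transverse to suspension flows is due to Cooper, Long and Reid \cite{CLR}.
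\end{rem}

Without discreteness we prove the following.

\begin{thm}\label{general}
Let $P$ be any convex $n$-gon for which $\rho$ is irrational. Then $T$ has a periodic orbit in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho>1/3$;
\item[(b)] $\rho<1/(n-1)$;
\item[(c)] $0<\rho-p/q<1/(nq^2)$ for some integers $p$ and $q\ge1$.
\end{enumerate}
In particular, the Conjecture holds for all triangles and quadrilaterals.
\end{thm}

We do not settle the Conjecture in full, and we solve Problem (2) only for Fuchsian polygons. By the results above, a counterexample to the Conjecture would have at least five sides and a non-discrete group. Its rotation number would lie in $(\frac1{n-1},\frac13)$ and be badly approximable from below.

\medskip
\noindent{\bf Notations.} Arcs $[\xi,\eta]\subset\Sb$ are taken counterclockwise. A pair $(\xi,\eta)$ of distinct points of $\Sb$ is identified with the geodesic from $\xi$ to $\eta$. For a piecewise $\G$ map $f$ and $j\in\Z$, let $g_j^+(\xi)$ and $g_j^-(\xi)$ be the elements of $\G$ that agree with $f^j$ on short arcs beginning and ending at $\xi$, respectively. They satisfy
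\begin{equation}\label{eq:coc}
g^\pm_{i+j}(\xi)=g^\pm_i(f^j\xi)\,g^\pm_j(\xi).
\end{equation}
For the basic facts on Fuchsian groups we refer to \cite{Be}.

\subsection*{Organization of the paper}
In Section \ref{s:self} we prove Theorem \ref{self}. In Section \ref{s:red} we let $f$ act on geodesics and show that every geodesic can be reduced to one that meets $P$. In Section \ref{s:trap} we combine reduction with self-similarity to trap the orbits of $T$, which proves Theorem \ref{main}. Theorem \ref{general} is proved in Section \ref{s:general}, using a computation given in the Appendix. In Section \ref{s:ex} we apply Theorem \ref{main} to find a new regular polygon all of whose orbits are periodic.

\section{Self-similarity}\label{s:self}

In this section $f$ is a piecewise $\G$ homeomorphism with irrational rotation number $\rho=[0;a_1,a_2,\dots]$, and $q_k$ are the denominators of the convergents. The function $\log Df$ has finite total variation $V$. Denjoy's theory for such maps \cite[Chapter VI]{H} shows that $f$ is topologically conjugate to the rotation by $\rho$, and that the one-sided derivatives satisfy
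\begin{equation}\label{eq:denjoy}
e^{-V}\le Df^{\pm q_k}\le e^V .
\end{equation}
Let $\mu$ be the invariant probability measure.

Fix $x\in\Sb$. For large $k$, let $I_k$ be the short arc between $x$ and $f^{q_k}x$, and put $J_k=I_{k-1}\cup I_k$. We use the following standard properties of rotations \cite[Chapter I]{MS}.
\begin{itemize}
\item The arcs $I_{k-1}$ and $I_k$ lie on opposite sides of $x$.
\item The arcs $f^jI_k$, $0\le j<q_{k+1}$, have disjoint interiors.
\item The map $f_{J_k}$ equals $f^{q_k}$ on $I_{k-1}$ and $f^{q_{k-1}}$ on $I_k$.
\item We have $\mu(I_k)/\mu(I_{k-1})=[0;a_{k+1},a_{k+2},\dots]$.
\end{itemize}
Choose an upper half-plane coordinate in which $x=0$. Let $\lambda_k$ be the Euclidean length of $J_k$ in this coordinate, and put $o_k=i\lambda_k$.

\begin{lem}\label{bounded}
There is a constant $C$ such that, for all large $k$, every branch of $f_{J_k}$ moves $o_k$ by a hyperbolic distance at most $C$.
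\end{lem}

\begin{proof}
We first work in the angular coordinate. The interiors of the arcs $f^jJ_k$, $0\le j<q_k$, cover each point at most twice. Hence for $j\le q_k$ the variation of $\log Df^j$ on $\Int J_k$ is at most $2V$, and
\[
\sum_{j<q_k}Df^j(y)\le e^{2V}\sum_{j<q_k}\frac{|f^jJ_k|}{|J_k|}\le\frac{4\pi e^{2V}}{|J_k|},\qquad y\in\Int J_k .
\]
Let $g$ be a branch of $f_{J_k}$, and choose an interior point $y$ of its domain whose orbit avoids the breaks. Near $y$ we have $g=f^m$ with $m\in\{q_{k-1},q_k\}$. Thus $e^{-V}\le g'(y)\le e^V$ by \eqref{eq:denjoy}, and
\[
\frac{g''(y)}{g'(y)}=\sum_{j<m}\frac{f''}{f'}(f^jy)\,Df^j(y)=O\Big(\frac1{|J_k|}\Big).
\]
The same estimates, with other constants, hold in the half-plane coordinate.

Consider the M\"obius transformation $t\mapsto g(\lambda_kt)/\lambda_k$. At the point $y/\lambda_k\in[-1,1]$ its value lies in $[-1,1]$, its derivative is bounded away from $0$ and $\infty$, and its second derivative is bounded. A M\"obius transformation is determined by these data and depends continuously on them. Therefore all these transformations lie in one compact set, and they move $i$ by a bounded distance.
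\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
(1) Let $\G_k\subset\G$ be generated by the branches of $f_{J_k}$. An orbit of $f_{J_k}$ is dense in $J_k$ and lies in one orbit of $\G_k$. Since a Fuchsian group acts properly discontinuously off its limit set,
\begin{equation}\label{eq:limit}
\text{the limit set of $\G_k$ contains $J_k$.}
\end{equation}
Thus $\G_k$ is finitely generated and of the first kind. It has finite covolume, and so does $\G$.

Suppose that $\G$ has a parabolic fixed point, and take it as $x$. There is a horoball at $x$ that is disjoint from its images under all elements not fixing $x$. For large $k$ it contains the ball of radius $C$ about $o_k$. By Lemma \ref{bounded}, $\G_k$ then fixes $x$, which contradicts \eqref{eq:limit}. Hence $\G$ is cocompact.

\smallskip
(2) The map $f$ has a break, since otherwise it would be an elliptic element of infinite order in $\G$. Take a break as $x$. The element $h=g_1^-(x)^{-1}g_1^+(x)$ is nontrivial and fixes $x$, so it also moves the points $o_k$ by a bounded distance.

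By (1) there are $\g_k\in\G$ such that the points $\g_ko_k$ stay in a compact set. By Lemma \ref{bounded} and discreteness, there is a finite set $E\subset\G$ that contains $\g_kh\g_k^{-1}$ and all branches of
\[
F_k=\g_kf_{J_k}\g_k^{-1}
\]
for every large $k$. This leaves only finitely many possibilities for the pair $(F_k,\g_kx)$. Indeed, $\g_kx$ is fixed by a nontrivial element of $E$. The endpoints of $\g_kJ_k$ are images of $\g_kx$ under elements of $E$. At any other point where the branch changes, $F_k$ is continuous, so this point is fixed by $g^{-1}g'$ for two distinct $g,g'\in E$.

Choose $k<l$ of the same parity with $(F_k,\g_kx)=(F_l,\g_lx)$, and put $J=J_k$ and $\g=\g_l^{-1}\g_k$. Then $\g x=x$, $\g J=J_l\subset\Int J$, and $\g f_J\g^{-1}=f_{\g J}$. In particular $\g$ is hyperbolic and $x$ is its attracting fixed point. Since $f_{\g^mJ}$ is the first return map of $f_J$ to $\g^mJ$, conjugation by $\g$ carries it to $f_{\g^{m+1}J}$. This proves (2).

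\smallskip
(3) The conjugacy $\g$ maps $I_k$ to $I_l$ and $I_{k-1}$ to $I_{l-1}$. The ratio $\mu(I_k)/\mu(I_{k-1})$ is the ratio of the frequencies with which an orbit of $f_{J_k}$ visits these two arcs. Hence it equals $\mu(I_l)/\mu(I_{l-1})$, and the continued fraction of $\rho$ is eventually periodic.

\smallskip
For the converse, a cocompact $\G$ contains a closed surface group $\G'$ of some genus $g\ge2$. Let $P$ be the right-angled regular $(2g+2)$-gon, and let $f$ be the map \eqref{eq:f}. The group $\G_P$ has signature $(0;2,\dots,2)$, and the words of even length in the $r_i$ form a surface group $\G''$ of genus $g$. The map $f^2$ is piecewise $\G''$, and its rotation number is irrational by \eqref{eq:DT}. By Nielsen's theorem, the boundary actions of two closed surface groups of equal genus are topologically conjugate. Such a conjugacy carries $f^2$ to a piecewise $\G'$ map.
\end{proof}

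\section{Reduction of geodesics}\label{s:red}

From now on $f$ is the map \eqref{eq:f}. In this section $P$ is Fuchsian, $\G=\G_P$, and $\rho$ is irrational. The breaks of $f$ are the points $b_i$, and $f(b_i)=e_i$. Each $g_1^\pm(\xi)$ is a half-turn that exchanges $\xi$ and $f\xi$.

We let $f$ act on a geodesic $(\xi,\eta)$ by applying the branch at $\xi$ to both endpoints. This construction, and the comparison of the two one-sided orbits of a discontinuity, are used for expanding boundary maps in \cite{AF,KU}. Here the geodesics that meet $P$ form the compact set
\[
\Omega=\{(\xi,\eta)\mid \eta\in[f\xi,f^{-1}\xi]\},
\]
and the next lemma says that $\Omega$ is a fundamental domain for the action.

Given $\xi$, order $\Sb\setminus\{\xi\}$ counterclockwise starting from $\xi$. Fix a sign, write $g_j=g_j^\pm(\xi)$, and put
\[
\eta_j=g_j^{-1}(f^{j+1}\xi).
\]

\begin{lem}\label{reduction}
The sequence $(\eta_j)_{j\in\Z}$ is strictly decreasing, and
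\begin{equation}\label{eq:red}
g_j(\xi,\eta)\in\Omega\iff\eta_j\le\eta\le\eta_{j-1}.
\end{equation}
For every $\eta\ne\xi$ there is such an index $j$. It is bounded when $(\xi,\eta)$ ranges over a compact set of geodesics.
\end{lem}

\begin{proof}
By \eqref{eq:coc}, $g_jg_{j-1}^{-1}$ exchanges $f^{j-1}\xi$ and $f^j\xi$. Hence $g_j^{-1}(f^{j-1}\xi)=\eta_{j-1}$. So $g_j^{-1}$ maps the nondegenerate arc $[f^{j+1}\xi,f^{j-1}\xi]$, which avoids $f^j\xi$, onto $[\eta_j,\eta_{j-1}]$. This gives the monotonicity and \eqref{eq:red}.

The map $\eta\mapsto1/(\eta-\xi)$ sends $\Sb\setminus\{\xi\}$ onto a straight line. The Euclidean distance on this line is
\[
\ell_\xi(\eta,\eta')=\frac{|\eta-\eta'|}{|\xi-\eta|\,|\xi-\eta'|}.
\]
The identity $|gy-gy'|^2=|g'(y)|\,|g'(y')|\,|y-y'|^2$ for M\"obius transformations gives
\[
\ell_\xi(\eta_j,\eta_{j-1})=|g_j'(\xi)|\;\ell_{f^j\xi}(f^{j+1}\xi,f^{j-1}\xi)\ge c\,|g_j'(\xi)|,
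\]
where $c>0$ depends only on $P$. By \eqref{eq:denjoy}, the right side is at least $ce^{-V}$ whenever $j=\pm q_k$. Thus $\ell_\xi(\eta_0,\eta_j)\to\infty$ as $j\to\pm\infty$, uniformly in $\xi$. Since $\ell_\xi(\eta_0,\eta)$ is bounded on compact sets of geodesics, the lemma follows.
\end{proof}

The two signs give different reductions once the orbit of $\xi$ passes through a break. We now show that the position of the geodesic tells us on which side of time zero a break can occur. Call a geodesic \emph{exceptional} if, up to orientation, it is the image of some $L_i$ under $\G$.

\begin{lem}\label{onesided}
Let $(\xi,\eta)$ and $(\xi',\eta')$ be non-exceptional geodesics in $\Omega$ that are equivalent under $\G$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] none of the points $f^m\xi$, $f^m\xi'$ with $m\ge0$ is a break;
\item[(ii)] none of the points $f^m\xi$, $f^m\xi'$ with $m<0$ is a break.
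\end{itemize}
\end{lem}

\begin{proof}
The line $L_i$ is the axis of $r_ir_{i+1}$, and distinct axes in a Fuchsian group have no common endpoint. Hence at most one exceptional geodesic $(\xi,\xi^*)$ starts at $\xi$. If $f^m\xi$ is a break, then $(f^m\xi,f^{m+1}\xi)$ is one of the $L_i$, so $\xi^*$ exists and equals $\eta_m$.

If $\xi^*$ does not exist, the same is true for $\xi'$, and neither orbit contains a break. Otherwise we have $\eta\ne\xi^*$ and $\eta_0\le\eta\le\eta_{-1}$. A break with $m\ge0$ therefore forces $\xi^*<\eta$, and a break with $m<0$ forces $\eta<\xi^*$. The order of $\eta$ and $\xi^*$ is preserved by $\G$, so it is the same for both geodesics.
\end{proof}

\section{Trapping the orbits}\label{s:trap}

We keep the assumptions of Section \ref{s:red}. As in the Euclidean necklace argument \cite{GuS}, we will confine an orbit between $P$ and some copies of $P$. The copies are supplied by self-similarity.

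Let $I$ be a closed arc and let $\delta\in\G$ satisfy
\begin{equation}\label{eq:delta}
\delta f_I\delta^{-1}=f_{\delta I}.
\end{equation}
Suppose that $\xi$ and $f^j\xi$ lie in $\Int I$. Iterating \eqref{eq:delta} on a short arc on either side of $\xi$, we get
\begin{equation}\label{eq:conj}
\delta\,g_j^\pm(\xi)\,\delta^{-1}=g_i^\pm(\delta\xi)
\end{equation}
for some $i$ of the same sign as $j$. Return times to $I$ are bounded, so $|i|\to\infty$ as $|j|\to\infty$.

For any $\xi\in\Sb$, choose $j$ with $f^j\xi\in\Int I$, put $h=g_j^\pm(\xi)$, and consider the sequence
\[
R^\pm(\xi)=\big(g_i^\pm(\delta h\xi)\,\delta h\big)_{i\in\Z}.
\]
By \eqref{eq:coc} and \eqref{eq:conj}, another choice of $j$ only shifts the index. Up to such a shift,
\begin{equation}\label{eq:R}
R^\pm(\xi)=R^\pm(f\xi)\,g_1^\pm(\xi).
\end{equation}
For $(\xi,\eta)\in\Omega$ define
\[
U^\pm(\xi,\eta)=\{u\in R^\pm(\xi)\mid u(\xi,\eta)\in\Omega\}.
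\]
Lemma \ref{reduction}, applied to $\delta h(\xi,\eta)$, shows that this set has one element or two consecutive elements. In the second case they are $u$ and $r_vu$, where $u(\xi,\eta)$ is a support line of $P$ through the vertex $v$.

By minimality of $f$ we may always take $h$ from a fixed finite set. The geodesics $\delta h(\xi,\eta)$ then range over a compact set. So by Lemma \ref{reduction},
\begin{equation}\label{eq:finite}
\text{all the sets $U^\pm(\xi,\eta)$ lie in one finite set $E_\delta\subset\G$.}
\end{equation}

\begin{lem}\label{match}
Let $(\xi,\eta)\in\Omega$ be non-exceptional.
\begin{itemize}
\item[(i)] $U^+(\xi,\eta)=U^-(\xi,\eta)$. We denote this set by $U(\xi,\eta)$.
\item[(ii)] $U(\xi',\eta')\subset U(\xi,\eta)$ for all non-exceptional $(\xi',\eta')\in\Omega$ close enough to $(\xi,\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $u\in U^+(\xi,\eta)$, so that $R^+(\xi)=(g_i^+(u\xi)u)_{i\in\Z}$. Apply Lemma \ref{onesided} to $(\xi,\eta)$ and $u(\xi,\eta)$, and suppose that its first alternative holds. Take a large $j>0$ with $f^j\xi\in\Int I$. Then $g_j^+(\xi)=g_j^-(\xi)$. Call this element $h$.

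Since $\delta h\in R^+(\xi)$, we have $\delta h=g_i^+(u\xi)u$ for some $i$, and $i>0$ for large $j$ by \eqref{eq:conj}. Hence $g_i^+(u\xi)=g_i^-(u\xi)$, and
\[
u=g_i^-(u\xi)^{-1}\delta h=g^-_{-i}(\delta h\xi)\,\delta h\in R^-(\xi).
\]
Under the second alternative the same argument works with $j$ and $i$ negative. Thus $U^+\subset U^-$, and the reverse inclusion is symmetric.

(ii) Let $u_0$ and $u_1$ be the first and last elements of $U^+(\xi,\eta)$. They may coincide. For $\xi'$ in a short arc beginning at $\xi$, they are still equal or consecutive terms of $R^+(\xi')$. By \eqref{eq:red}, the inclusion $U^+(\xi',\eta')\subset\{u_0,u_1\}$ is then equivalent to
\[
u_1^{-1}fu_1(\xi')<\eta'<u_0^{-1}f^{-1}u_0(\xi').
\]
This is an open condition, and it holds at $(\xi,\eta)$. For $\xi'$ on the other side of $\xi$ we use $U^-$ in the same way, and conclude by (i).
\end{proof}

\begin{prop}\label{trap}
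If $z\in\D\setminus P$ lies on no exceptional geodesic, then its orbit under $T$ is defined and bounded.
\end{prop}

\begin{proof}
The iterates of $z$ lie in $\G z$, so they avoid all exceptional geodesics and the orbit is defined.

Let $\Pi(z)\subset\Omega$ be the set of geodesics that pass through $z$ and meet $P$ afterwards. This is an arc of non-exceptional geodesics. One of its ends has the form $(\xi,f\xi)$ and touches $P$ at the vertex $v$ for which $Tz=r_vz$. The half-turn $r_v=g_1^\pm(\xi)$ maps this end to an end of $\Pi(Tz)$.

Fix $\delta$ and $I$ as in \eqref{eq:delta}. For $u\in U(\xi,\eta)$, the geodesic $(\xi,\eta)$ meets $u^{-1}P$. We call $(\xi,\eta)\in\Pi(z)$ \emph{blocked} if its whole intersection with $u^{-1}P$ comes before $z$. This does not depend on $u$: if $U(\xi,\eta)=\{u,r_vu\}$, then both copies of $P$ meet the geodesic only at $u^{-1}v$.

\smallskip
\noindent\textbf{Step 1.} \emph{If one geodesic of $\Pi(z)$ is blocked, then the orbit of $z$ is bounded.}

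Fix $u$, and consider the geodesics through $z$ that meet $u^{-1}P$. If $z\in u^{-1}P$, none of them is blocked by $u^{-1}P$. Otherwise those that meet it before $z$ and those that meet it after $z$ form disjoint closed sets. Together with Lemma \ref{match}(ii), this shows that being blocked is locally constant on $\Pi(z)$. Hence all geodesics of $\Pi(z)$ are blocked, or none is.

At the end $(\xi,f\xi)$, formula \eqref{eq:R} gives $U(r_v(\xi,f\xi))=U(\xi,f\xi)\,r_v$. So this end is blocked if and only if its image in $\Pi(Tz)$ is. By induction in both directions, all geodesics of all the sets $\Pi(T^mz)$ are blocked. Each point $T^mz$ therefore lies on a segment from $u^{-1}P$ to $P$ for some $u\in E_\delta$. By \eqref{eq:finite} these segments lie in a bounded set.

\smallskip
\noindent\textbf{Step 2.} \emph{One can choose $\delta$ and $I$ so that some geodesic of $\Pi(z)$ is blocked.}

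Take $x$, $J$ and $\g$ from Theorem \ref{self}. Since $x$ is a break, $(x,fx)$ is one of the axes $L_i$. It shares the endpoint $x$ with the axis of $\g$, so the two coincide, and $fx$ is the repelling fixed point of $\g$.

The initial points of the geodesics in $\Pi(z)$ fill a nondegenerate arc. Hence there is $(\xi,\eta)\in\Pi(z)$ with $f^j\xi=x$ for some $j$. Put
\[
h=g_j^+(\xi),\qquad I=\g^kJ,\qquad\delta=\g^{-k}.
\]
Then \eqref{eq:delta} holds, $x\in\Int I$, and $R^+(\xi)=(g_i^+(x)\g^{-k}h)_{i\in\Z}$.

As $k\to\infty$, both $\g^{-k}h\eta$ and $\g^{-k}hz$ tend to $fx$, which is the point $\eta_0$ associated with $x$. By \eqref{eq:red}, for large $k$ every $u\in U(\xi,\eta)$ has the form $u=s\g^{-k}h$ with $s\in\{\mathrm{Id},g_1^+(x)\}$. For either $s$, the geodesic $u(\xi,\eta)$ converges to $(sx,sfx)$, while $uz$ converges to its terminal point $sfx$. So for large $k$ the point $uz$ comes after $P$ on $u(\xi,\eta)$. This means that $(\xi,\eta)$ is blocked.
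\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Case I: $\rho$ is irrational.} By Theorem \ref{self}, $\rho$ is quadratic and $\G$ is cocompact. The exceptional geodesics cover finitely many closed geodesics of $\G\backslash\D$, so they form a locally finite family.

Let $z$ have a well-defined orbit. Choose a component $D$ of the complement of this family with $z\in\overline D$, and a point $z'\in D$. If $z\in W_i$, then $D\subset W_i$, and $r_iD$ is again a component. By induction, $z$ and $z'$ are moved by the same sequence of half-turns. The forward orbit of $z$ is therefore bounded, by Proposition \ref{trap}. It lies in the discrete set $\G z$, so it is finite. Since $T$ is injective, $z$ is periodic.

\smallskip
\noindent\textbf{Case II: $\rho$ is rational.} Some iterate $f^q$ has a fixed point. The point $f\xi$ is the first of the points $r_i\xi$ counterclockwise from $\xi$, and each $r_ir_{i+1}$ is hyperbolic. Hence $Df$ jumps strictly downwards at every break. Such jumps cannot cancel, so $f^q\ne\mathrm{Id}$.

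Let $\xi$ be the initial point of an arc complementary to the fixed set of $f^q$. Then $g=g_q^+(\xi)$ is nontrivial and fixes $\xi$. The points of $\D$ whose first $q$ iterates use the same half-turns as $g$ form a finite intersection of half-planes. Each of these half-planes borders on an arc beginning at $\xi$.

Pass to the upper half-plane with $\xi=\infty$. Then $g(z)=\alpha z+\beta$, and for large $C$ we have $T^{\pm q}=g^{\pm1}$ on $\{\operatorname{Re}z<-C\}$. For large $C$, one of the maps $g^{\pm1}$ decreases $\operatorname{Re}z$ by at least a fixed positive amount throughout this region. Every orbit that starts there is unbounded.
\end{proof}

\section{Arbitrary polygons}\label{s:general}

In this section $P$ need not be Fuchsian. We identify $\Sb$ with $\R/\Z$, and use the same letters for the lifts of $f$ and $r_a$ that move every point forward by less than $1$. Thus $r_a^2(t)=t+1$, and $f\le r_a$ for all $a\in P$. Let $\tau$ denote the translation number, so that $\rho=\tau(f)$.

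\begin{prop}\label{min}
Let $p$ be an integer with $p<q\rho$. If $\tau(r_{a_q}\cdots r_{a_1})<p+\frac12$ for some $a_1,\dots,a_q\in P$, then $T^q$ has a fixed point.
\end{prop}

\begin{proof}
Choose $(a_1,\dots,a_q)\in P^q$ that minimizes the continuous function $\tau(r_{a_q}\cdots r_{a_1})$. The minimum is at least $q\rho$, so it lies in $(p,p+\frac12)$. The product is therefore a rotation. Let $z$ be its center.

We move $a_1$ inside $P$ and apply Lemma \ref{variation} of the Appendix. The function $y=\cos\pi(\tau-p)$ has a local maximum at $a_1$, and it is strictly convex along geodesics near $a_1$. Hence $a_1$ is not an interior point of a segment in $P$, so it is a vertex. For the same reason, $y$ has a strictly negative derivative along both sides that leave $a_1$.

By the same lemma, $z\neq a_1$ and both sides point strictly to the left of the geodesic from $z$ through $a_1$. So $Tz$ is defined and equals $r_{a_1}z$. This point is the center of the cyclically permuted product, which is also a minimizer. Repeating the argument $q$ times gives $T^qz=z$.
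\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{Case (a).} Take three vertices $a,b,c$. The product $r_cr_br_a$ is not a half-turn $r_d$, since $r_br_a=r_cr_d$ would put $c$ on the axis $ab$. Thus $\tau(r_cr_br_a)\ne\frac32$. Also $\tau(r_cr_br_a)+\tau(r_ar_br_c)=3$, so one of these two numbers is less than $\frac32$. Proposition \ref{min} applies with $p=1$ and $q=3$.

\smallskip
\noindent\textbf{Case (b).} Lift the points $b_i$ to an increasing sequence with $b_{i+n}=b_i+1$, and put $e_i=f(b_i)$. Since $L_i$ and $L_{i+1}$ cross, $f(b_i)>b_{i+1}$. Hence $\rho\ge1/n$, and the inequality is strict because $\rho$ is irrational.

We have $f^j(b_i)\ge b_{i+j}$ for all $j\ge0$. If $f^j(b_i)\ge b_{i+j+1}$ for some $j\le n-1$, then $f^{n-1}(b_i)\ge b_i+1$, contrary to $\rho<1/(n-1)$. So the first $n$ iterates of $b_i$ use the half-turns $r_{i+1},\dots,r_{i+n}$. The map $w_i=r_{i+n}\cdots r_{i+1}-1$ therefore satisfies
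\begin{equation}\label{eq:wi}
w_i(b_i)=f^n(b_i)-1<e_i .
\end{equation}
The maps $w_i$ are conjugate to each other. Their common translation number $\theta$ satisfies $0<n\rho-1\le\theta\le1$. If $\theta<\frac12$, Proposition \ref{min} applies with $p=1$ and $q=n$.

Suppose that $\theta\ge\frac12$. We claim that every fixed point of $w_i$ in $\D\cup\Sb$ lies strictly to the right of $L_i$.
\begin{itemize}
\item If $\theta<1$, then $w_i$ is a rotation by $2\pi\theta$. By \eqref{eq:wi}, the arc $[b_i,e_i]$ is seen from its center under an angle greater than $2\pi\theta\ge\pi$.
\item If $\theta=1$, the fixed points correspond to solutions of $w_i(t)=t+1$. There are none in $[e_i-1,b_i]$, where $w_i(t)<e_i\le t+1$.
\end{itemize}
This proves the claim.

Now take a fixed point $z_0$ of $w_0$ and put $z_i=r_iz_{i-1}$, so that $z_i$ is fixed by $w_i$. Then $z_{i-1}$ is to the right of $L_{i-1}$. It is also to the left of $L_i$, because $r_i$ exchanges the two sides of $L_i$. Hence $z_0,\dots,z_{n-1}$ is a periodic orbit of $T$ or of $f$. The second possibility is excluded because $\rho$ is irrational.

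\smallskip
\noindent\textbf{Case (c).} The map $f$ is again conjugate to a rotation, with invariant measure $\mu$. At most $nq$ points $\xi$ have a break among $\xi,\dots,f^{q-1}\xi$. So there is an arc of measure at least $1/(nq)$ on which $f^q$ is a single product $w$ of $q$ half-turns about vertices.

Let $t$ be the initial point of a lift of this arc. Since $0<q\rho-p<1/(nq)$, the lifted arc also contains $f^q(t)-p$. Therefore
\[
w^2(t)=f^{2q}(t)<t+2p+1 .
\]
This excludes $\tau(w)>p+\frac12$. It also excludes $\tau(w)=p+\frac12$, for then $w$ would be a half-turn and $w^2(t)=t+2p+1$. Proposition \ref{min} applies.

\smallskip
Finally, if $n\le4$, then every irrational $\rho$ satisfies (a) or (b). If $\rho$ is rational, then $f$ has a periodic orbit.
\end{proof}

\section{An example}\label{s:ex}

In the tiling of $\D$ by regular heptagons with angles $2\pi/3$, seven edges lead away from a given tile. Let $P$ be the convex hull of their midpoints. It is a regular Fuchsian heptagon.

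Its circumradius $d$ is the sum of the circumradius $d_1$ and the half side $d_2$ of the tile. From $\cosh d_1=\cot\frac\pi7\cot\frac\pi3$, $\cosh d_2=\cos\frac\pi7/\sin\frac\pi3$ and $\sinh d_2=\sinh d_1\sin\frac\pi7$ we get
\[
\cosh d=\frac{\cos(2\pi/7)}{\sin(\pi/7)}.
\]
The checkerboard heptagons of \cite{DT,DFM} have $\cosh d=\cos(\pi/N)/\sin(\pi/7)$ with an integer $N$, so $P$ is not among them.

\begin{prop}
For this heptagon $\rho=(35-\sqrt{285})/70$, and all orbits of $T$ are periodic.
\end{prop}

\begin{proof}
By Theorem \ref{main} it suffices to compute $\rho$. Center $P$ at the origin and use lifts as in Section \ref{s:general}. Put
\[
A(t)=t+\tfrac17,\qquad B=A^{-2}r_1,\qquad c=b_0 .
\]
Since $r_0=A^{-1}r_1A$ agrees with $r_1$ at $c$, we have $ABc=BAc$. The line $L_0$ subtends an angle $2\varphi$ at the origin, where
\[
\cos\varphi=\tanh d\,\cos\tfrac\pi7>0.64>\cos\tfrac{2\pi}7 .
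\]
Thus $b_1<e_0<b_2$, that is, $A^{-1}c<Bc<c$.

Any pair of lifts with $Bc<c<Ac$ and $ABc=BAc$ defines a homeomorphism of the circle $[Bc,Ac)$, equal to $A$ on $[Bc,c)$ and to $B$ on $[c,Ac)$. Let $u(A,B)$ be the limiting ratio of the number of uses of $A$ to that of $B$ along an orbit. For our pair, the first return map to $[c,Ac)$ is $f$ modulo $A$, so
\[
7\rho=2-u(A,B).
\]
In general, if $ABc>c$, then $(BA,B)$ is again such a pair and defines a first return map of the original one. If $ABc<c$, the same is true of $(A,AB)$.

We claim that a lifted M\"obius transformation fixing $c$ conjugates $(A,B)$ to
\[
A'=B^5A,\qquad B'=(A')^3B .
\]
Put $\alpha=2\cos\frac\pi7$ and $\beta=2\cos\frac{2\pi}7$. Then $\alpha\beta^2-\alpha=\alpha\beta-\beta=1$. Since $|\tr A^{-1}r_1|=2\sin\frac\pi7\cosh d=\beta$, we can choose matrices in $SL(2,\R)$ with
\[
(\tr A,\ \tr B,\ \tr AB)=(\alpha,\ \alpha\beta,\ \beta).
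\]
As $\alpha\beta>2$, the map $B$ is hyperbolic. It moves points by less than $1$, so $\tau(B)=0$.

The Cayley--Hamilton recursion gives the values $\alpha,\beta,1,1,\beta,\alpha$ for $\tr B^jA$, $j=0,\dots,5$. For real $s$, the function $\tr B^sA$ is a combination of two reciprocal exponentials. It is therefore a positive multiple of a hyperbolic cosine centered at $s=5/2$. It stays in $(0,2)$ on $[0,5]$, so $\tau(A')=\frac17$ by continuity.

Next, $\tr (A')^sB$ is a sinusoid of frequency $\pi/7$ with the values $\beta$ and $\alpha\beta$ at $s=-1$ and $s=0$. Hence
\[
\tr (A')^sB=\beta\,\frac{\sin((s+2)\pi/7)}{\sin(\pi/7)} .
\]
This exceeds $2$ on $[0,3]$, so $\tau(B')=0$. Its values at $s=3$ and $s=4$ show that $(A',B')$ has the same three traces as $(A,B)$.

The two pairs also have the same commutator $A^{-1}B^{-1}AB$. It acts as $r_0r_1$, which is hyperbolic and fixes $c$. In particular the pairs are irreducible, and irreducible pairs with the same three traces are conjugate in $GL(2,\R)$ \cite{Go}. The conjugating map preserves orientation because $\tau(A')=\tau(A)=\frac17$. It commutes with the commutator, so it fixes $c$. Its lift fixing $c$ conjugates the lifts, because their translation numbers agree. This proves the claim.

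It follows that $B'c<c<A'c$. Since $Bc<c$, the inequality $B^5Ac>c$ forces $B^jAc>c$ for $0\le j\le5$. In the same way $(A')^jBc<c$ for $0\le j\le3$. So $(A',B')$ is obtained from $(A,B)$ by eight first return steps. Counting letters, we find that $u=u(A,B)=u(A',B')$ satisfies
\[
u=\frac{u+3}{5u+16}.
\]
Thus $u=(\sqrt{285}-15)/10$, which gives the stated value of $\rho$.
\end{proof}

\section{Appendix}

Here we compute how a product of half-turns changes when one center moves. We use the lifts of Section \ref{s:general}.

\begin{lem}\label{variation}
Let $w=r_{a_q}\cdots r_{a_1}$ have translation number $p+\theta$, where $p\in\Z$ and $0<\theta<\frac12$, and let $z$ be its center. Move $a_1$ with unit speed along a geodesic $L$, with initial velocity $\mathbf v$. Let $w_s$ be the product at time $s$, and put $y(s)=\cos\pi(\tau(w_s)-p)$. Then
\begin{itemize}
\item[(i)] $y''=y>0$ near $s=0$;
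\item[(ii)] $y'(0)<0$ if and only if $z\ne a_1$ and $\mathbf v$ points strictly to the left of the geodesic from $z$ through $a_1$.
\end{itemize}
\end{lem}

\begin{proof}
We have $w_s=wh_s$, where $h_s$ is the translation by $2s$ along $L$ in the direction $-\mathbf v$. Put $z$ at the origin. In $SU(1,1)$,
\[
w=\begin{pmatrix}e^{i\pi\theta}&0\\0&e^{-i\pi\theta}\end{pmatrix},\qquad
h_s=\cosh s\begin{pmatrix}1&0\\0&1\end{pmatrix}+\sinh s\begin{pmatrix}i\kappa&\omega\\ \bar\omega&-i\kappa\end{pmatrix},
\]
with $\kappa$ real and $|\omega|^2-\kappa^2=1$. For small $s$,
\[
y(s)=\tfrac12\tr w_s=\cos\pi\theta\,\cosh s-\kappa\sin\pi\theta\,\sinh s .
\]
This proves (i), and shows that $y'(0)<0$ exactly when $\kappa>0$.

The flow $h_s$ has angular velocity $2\kappa+2\operatorname{Im}(\omega\bar\zeta)$ at $\zeta\in\Sb$. This velocity is positive precisely on the arc to the right of the direction of translation. So $\kappa>0$ if and only if that arc is longer than a semicircle, that is, if and only if $z$ lies strictly to the left of $L$ oriented by $\mathbf v$. This is the condition in (ii).
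\end{proof}

\end{document}
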